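# A Quadratic Vertex Kernel for Proper Interval Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest known kernel for the problem of deleting at most $k$ vertices to obtain a proper interval graph has $O(k^4)$ vertices. We give a kernel with $O(k^2)$ vertices and compress it further to $O(k^2\log^2 k)$ bits. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the exponent 2 is optimal for the number of bits. It is also optimal for the number of vertices among kernels that, like ours, output essentially an induced subgraph of the input.

## 1 Introduction

Deleting few vertices to reach a nontrivial hereditary graph class is NP-hard [11], and such problems are a standard testing ground for kernelization. In this paper the target is the class of proper interval graphs, the intersection graphs of unit intervals on a line.

---

$p$-Proper Interval Vertex Deletion (PIVD)  **Parameter:** $k$
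**Input:** A graph $G$ and an integer $k\ge 0$
**Question:** Is there a set $X$ of at most $k$ vertices such that $G\setminus X$ is a proper interval graph?

---

Van Bevern et al. [3] asked whether PIVD has a polynomial kernel. Fomin, Saurabh and Villanger [8] found one with $O(k^{53})$ vertices. Li et al. [12] lowered the bound to $O(k^7)$, and Ke et al. [10] to $O(k^4)$. To our knowledge the latter is still the best bound; see [9].

We prove that PIVD has a kernel with $O(k^2)$ vertices that does not increase the parameter (Theorem 1). Such a graph can have far more than $k^2$ edges, so its bit size is a separate question. We show that every instance can be compressed in polynomial time to an equivalent instance, with $O(k^2\log^2k)$ bits, of a problem in NP (Theorem 2). Finally, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is no compression to $O(k^{2-\varepsilon})$ bits, and no *almost induced* kernel with $O(k^{2-\varepsilon})$ vertices (Theorem 3). The almost induced kernels include ours and all kernels that only delete vertices.

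Our starting point is that of Ke et al. [10]: take an approximate solution $M$ and cut $G\setminus M$ into a sequence of disjoint cliques. Lemmas 3 and 5 are variants of their rules, and the idea behind Lemma 5 goes back to [8]. Their kernel stores $k+1$ witnesses for each triple of vertices of $M$. We show that pairs suffice, by a Helly argument, and that one witness per pair and adjacency pattern suffices, by an exchange argument. Exchanges of this kind come from the crown rule for $d$-Hitting Set [1] and the rainbow matching technique [2]. Two more exchanges bound the total thickness of the clique sequence and the number of vertices that a solution deletes near each clique. The compression rests on a different idea. It reveals an adjacency only when this lowers a potential by a constant, and lets the reader infer the others.

## 2 Definitions and notations

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. Vertices $u$ and $v$ *agree on* a set $T$ if $N[u]\cap T=N[v]\cap T$, and they are *twins* if $N[u]=N[v]$. A set $Y\subseteq V(G)$ is *good* if $G[Y]$ is a proper interval graph. The complement of a good set is a *solution*.

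**Parameterized problems and kernels.** A *compression* is a polynomial-time algorithm that maps an instance $(G,k)$ to an equivalent instance of some fixed problem, of size bounded by a function of $k$. It is a *kernel* if that problem is PIVD itself. A kernel is *almost induced* if it either decides the instance or outputs a graph obtained from an induced subgraph of $G$ by adding the edges of a proper interval graph on some of its vertices.

**Proper interval graphs.** A *claw* is $K_{1,3}$. A *net* is a triangle with a pendant vertex at each corner. A *tent* is a triangle with, for each edge, a further vertex adjacent to the two ends of that edge. A *hole* is a cycle of length at least four. Induced copies of these graphs are called *obstructions*.

**Proposition 1 ([13,14,17]).** *The following are equivalent for a graph $H$.*

1. *$H$ is a proper interval graph.*
2. *$H$ has no obstruction.*
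3. *$H$ has a proper interval ordering, that is, a vertex ordering in which every $N[y]$ is an interval $[l(y),r(y)]$.*
4. *There is a map $f:V(H)\to\mathbb R$ such that distinct $y,y'$ are adjacent if and only if $|f(y)-f(y')|<1$.*

The following properties of a proper interval ordering are immediate. The maps $l$ and $r$ are nondecreasing. Twins are consecutive and may be permuted. Every induced path is monotone. For every clique $C$ and vertex $y$, the set $N[y]\cap C$ is a prefix or a suffix of $C$, possibly empty.

**Proposition 2 ([4]).** *A solution of size at most six times the minimum can be found in polynomial time.*

**Proposition 3 (Expansion Lemma [16], see [5]).** *Let $q\ge1$, and let a bipartite graph have nonempty sides $A,B$ with $|B|\ge q|A|$ and no isolated vertex in $B$. In polynomial time one can find nonempty sets $A'\subseteq A$ and $B'\subseteq B$ with $N(B')\subseteq A'$, and assign to each vertex of $A'$ exactly $q$ neighbours in $B'$, no neighbour being assigned twice.*

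## 3 Layouts and putting vertices back

A *layout* of $G$ consists of a solution $M$, a proper interval ordering $<$ of $L=V(G)\setminus M$, and a partition of $L$ into nonempty intervals $K_1<\dots<K_t$, called *blocks*. Every block must be a clique, and every edge of $G[L]$ must lie inside a block or join consecutive blocks. Given $M$, we obtain a layout by repeatedly cutting off the first remaining vertex of $L$ together with its remaining neighbours.

Put $K_j=\emptyset$ for $j\notin[1,t]$, and $K_{[p,q]}=K_p\cup\dots\cup K_q$. The neighbours of a vertex of $K_i$ form a suffix of $K_{i-1}$ and a prefix of $K_{i+1}$. A *$j$-cut* is a subset of $K_j\cup K_{j+1}$ meeting all edges between these two blocks. The minimum size $w_j$ of a $j$-cut is computable by bipartite matching.

Our exchange arguments put deleted vertices back into a good set. In this section we give two criteria for doing so.

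Let $v\in K_i$. A *bad quadruple* for $v$ is a set $\{v,x,a,b\}$, with $x\in M$ and $a,b\in K_{i-1}\cup K_{i+1}$, that induces either a claw or a four-cycle in which $ab$ is an edge. Two facts follow by inspection.

- **(Q1)** If $a$ and $b$ lie in the same block, then exactly one of them is adjacent to $v$.
- **(Q2)** If $x$ is not adjacent to $v$, then the quadruple is a claw with centre $a$ or $b$.

**Lemma 1.** *Let $Y$ be good and let $v\in K_i\setminus Y$. Suppose that*

1. *for every $T\subseteq Y$ with $|T|\le2$ and $|T\cap L|\le1$, some vertex of $K_i\cap Y$ agrees with $v$ on $T$; and*
2. *$Y\cup\{v\}$ contains no bad quadruple for $v$.*

*Then $Y\cup\{v\}$ is good.*

*Proof.* All neighbourhoods are taken inside $Y$. Let $\prec$ be a proper interval ordering of $G[Y]$. For $y\in Y$, the vertices of $K_i\cap Y$ that agree with $v$ on $y$ form a prefix or a suffix of this clique under $\prec$. Let $C$ be the set of vertices of $K_i\cap Y$ that agree with $v$ on $M\cap Y$. Pairwise intersecting intervals have a common point. So by condition 1, $C$ is nonempty, and for every $a\in L\cap Y$ some vertex of $C$ agrees with $v$ on $a$.

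Let $u_1$ be the last vertex of $C$ before $v$ in the ordering $<$, and let $u_2$ be the first one after $v$. The vertices of $K_i$ agreeing with $v$ on a given $a\in L\cap Y$ form an interval of $<$ that contains $v$ and meets $C$. This interval therefore contains $u_1$ or $u_2$. If only one of these two vertices exists, it is a twin of $v$ and we are done. Otherwise
$$N[u_1]\cap N[u_2]\subseteq N[v]\subseteq N[u_1]\cup N[u_2].$$

The sets $A=N[u_1]\setminus N[u_2]$ and $B=N[u_2]\setminus N[u_1]$ lie in $K_{i-1}$ and $K_{i+1}$, respectively. Reversing $\prec$ if needed, assume $u_1\prec u_2$. Then $A=[l(u_1),l(u_2))$ and $B=(r(u_1),r(u_2)]$. Within each class of twins in $A$, put the neighbours of $v$ last. Within each class in $B$, put them first.

We claim that $N[v]\cap A$ is a suffix of $A$. Otherwise there are $a\prec b$ in $A$, not twins, such that $v$ is adjacent to $a$ but not to $b$. Then one of two cases holds.

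- If $l(a)\prec l(b)$, then $z=l(a)$ is adjacent to neither $u_1$ nor $u_2$. So $\{v,z,a,b\}$ is a claw with centre $a$.
- If $r(a)\prec r(b)$, then $z=r(b)$ lies between $u_1$ and $u_2$. So $v,a,b,z$ is an induced four-cycle.

In both cases $z\in M$, because $L$ is good, and this contradicts condition 2. Symmetrically, $N[v]\cap B$ is a prefix of $B$. Thus $N[v]$ is an interval $[l,r]$.

Let $u_1\preceq z\preceq u_2$. If $l(z)\prec l$ and $r\prec r(z)$, then $\{v,z,l(z),r(z)\}$ is a claw with centre $z$. If $l\prec l(z)$ and $r(z)\prec r$, then $\{v,z,l,r\}$ is a claw with centre $v$. In both cases the last two vertices lie in $A$ and $B$, so again $z\in M$ and the claw is a bad quadruple. Hence $(l(z),r(z))$ is comparable with $(l,r)$ coordinatewise.

It follows that there are consecutive $z\prec z'$ in $[u_1,u_2]$ with $l(z)\preceq l\preceq l(z')$ and $r(z)\preceq r\preceq r(z')$. Then $N[z]\cap N[z']\subseteq N[v]\subseteq N[z]\cup N[z']$. Inserting $v$ between $z$ and $z'$ therefore keeps all closed neighbourhoods intervals. □

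**Lemma 2.** *Suppose that $G[Y]$ has no edge between $M$ and $K_{[p-2,q+2]}$, and that some obstruction $F$ of $G[Y]$ meets $K_{[p,q]}$.*

1. *$F$ has an edge between $K_j$ and $K_{j+1}$ for every $j\in[p-2,q+1]$.*
2. *Let $H$ arise from $G[Y]$ by replacing $Y\cap K_{[p,q]}$ with a vertex set $Q$ all of whose outside neighbours lie in $K_{p-1}\cup K_{q+1}$. If $Q\cup(Y\cap(K_{p-1}\cup K_{q+1}))$ is connected in $H$, then $H$ has a hole.*

*Proof.* Since $L$ is good, $F$ contains some $x\in M$. In $G[Y]$ the distance from $M$ to $K_{[p,q]}$ is at least four. Claws, nets and tents have diameter at most three, so $F$ is a hole. Take a maximal subpath of $F$ inside $L$ that meets $K_{[p,q]}$. It is monotone, and its ends have neighbours in $M$. So it starts before $K_{p-2}$ and ends after $K_{q+2}$, which proves statement 1.

The neighbours $x',x''$ of $x$ on $F$ are nonadjacent and lie outside $K_{[p-2,q+2]}$. Reroute each passage of $F$ through $K_{[p,q]}$ inside the connected set of statement 2. We obtain a walk in $H$ from $x'$ to $x''$ whose inner vertices avoid $N[x]$. A shortest such walk forms a hole with $x$. □

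## 4 Proper Interval Vertex Deletion

In this section we construct the kernel. Fix an instance $(G,k)$ with a layout, and put $\mu=|M|+k+1$. We first delete vertices of $M$, then bound the number of blocks, and then bound their sizes.

### 4.1 Deleting vertices of $M$

The *main blocks* of $x\in M$ are the four blocks containing the most neighbours of $x$, with ties broken by index (all blocks, if $t<4$). Edges from $x$ to other blocks are *stray*.

**Lemma 3.** *If $x\in M$ has more than $k$ stray edges, then $x$ belongs to every solution of size at most $k$.*

*Proof.* Among any five blocks there are three that are pairwise nonconsecutive. A solution that avoids $x$ leaves no claw centred at $x$. So it contains all neighbours of $x$ in $L$ outside some four blocks, and there are more than $k$ of those. □

Let $e_i$ be the minimum of $k+1$ and the number of edges between $M$ and $K_i$. When Lemma 3 does not apply,
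$$\sum_i e_i\le |M|(5k+4)=O(\mu^2).\tag{1}$$
Put $\omega_i=\min\{k+1,w_{i-4},\dots,w_{i+3}\}$. Call $i$ *thick* if $e_i>0$ and $\omega_i>2(e_{i-4}+\dots+e_{i+4})$.

**Lemma 4.** *If $\sum_{i\text{ thick}}\omega_i>19(k+1)|M|$, then in polynomial time we can find a nonempty $B\subseteq M$ such that $(G,k)$ is equivalent to $(G\setminus B,k-|B|)$.*

*Proof.* Take $\omega_i$ copies of each thick index $i$, and join them to the vertices of $M$ that have a neighbour in $K_i$. Apply Proposition 3 with $q=19(k+1)$. We get a nonempty $B\subseteq M$ and $q$ private copies for each $x\in B$. If a copy of $i$ is assigned, then all neighbours of $K_i$ in $M$ belong to $B$. It suffices to turn a solution $X$ of size at most $k$ into one that contains $B$ and is no larger.

Call a thick index $i$ *spared* if $|X\cap K_{[i-4,i+4]}|\le\omega_i/2$. The values $\omega_i$ of the other thick indices sum to at most $18k$.

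*Claim.* If $i$ is spared, then $K_{[i-1,i+1]}\setminus X$ is connected and meets all three blocks, and $G\setminus X$ has no edge between $M$ and $K_{[i-2,i+2]}$.

*Proof.* Fewer than $\omega_i$ vertices of $K_{[i-4,i+4]}$ lie in $X$ or have a neighbour in $M$. These vertices contain no $j$-cut with $i-4\le j\le i+3$. This gives the first assertion, and also an induced path $P$ in $K_{[i-4,i+4]}$, from $K_{i-4}$ to $K_{i+4}$, that avoids them.

Suppose that $xy$ is an edge of $G\setminus X$ with $x\in M$ and $y\in K_{[i-2,i+2]}$. Then $y$ has a neighbour on $P$ but is not adjacent to its ends, and $x$ has no neighbour on $P$. If $y$ has two nonadjacent neighbours on $P$, or only one neighbour, then $G\setminus X$ has a claw. Otherwise $y$ has exactly two consecutive neighbours on $P$, and $G\setminus X$ has a net. □

Let $B'=B\setminus X$, and assume $B'\ne\emptyset$. At least $q|B'|-18k\ge(k+1)|B'|$ of the copies assigned to $B'$ are copies of spared indices. So these copies come from a set $I$ of at least $|B'|$ spared indices. For $i\in I$, the block $K_i$ contains a neighbour of $B'$, and this neighbour lies in $X$ by the claim. Hence $X'=(X\cup B)\setminus\bigcup_{i\in I}K_i$ has size at most $|X|$.

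Add the blocks $K_i$, $i\in I$, to the good set $V(G)\setminus(X\cup B)$ one at a time. The added vertices have no neighbours in $M\setminus B$. By the claim and Lemma 2(2), an obstruction created by adding $K_i$ would give a hole in the previous set. So $X'$ is a solution. □

When neither lemma applies, (1) and the definition of thickness give
$$\sum_{i:\,e_i>0}\omega_i\le 19(k+1)|M|+18\sum_j e_j=O(\mu^2).\tag{2}$$

### 4.2 Shrinking the sequence of blocks

**Lemma 5.** *Suppose that nine consecutive nonempty blocks have no neighbours in $M$. Then we can delete one of them and add all edges between the two blocks next to it, so that the resulting instance $(G',k)$ is equivalent to $(G,k)$.*

*Proof.* Call the five middle blocks $K_{i+1},\dots,K_{i+5}$ the *core*. Choose $j\in[i+1,i+4]$ minimizing $w_j$. Delete $K_\ell$, where $\ell=i+4$ if $j\le i+2$ and $\ell=i+2$ otherwise, and join $K_{\ell-1}$ completely to $K_{\ell+1}$.

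The remaining blocks form a layout of $G'$ with a core of four blocks. A cut between the two joined blocks has size at least $\min\{|K_{\ell-1}|,|K_{\ell+1}|\}\ge\min\{w_{\ell-1},w_\ell\}\ge w_j$. So in both graphs the smallest cut between two core blocks has size $w_j$.

Let $\{H,H'\}=\{G,G'\}$, and let $X$ be a solution of $H$. We construct a solution of $H'$ that is no larger.

Suppose that $X$ contains a cut between two core blocks. Replace the part of $X$ in the core by a smallest such cut of $H'$. A remaining obstruction would meet the core of $H'$, which is impossible by Lemma 2(1).

Otherwise the core of $H$ minus $X$ is connected. Remove from $X$ its vertices in the core blocks other than the first and the last. A remaining obstruction in $H'$ would meet the inner core blocks, and Lemma 2(2) would give a hole in $H\setminus X$. □

Next we bound the number of vertices that a solution deletes near a block. Put
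$$\kappa_i=\min\Big\{k,\ \sum_{|j-i|\le12}e_j+\min_{i-12\le j\le i+11}w_j\Big\}.$$

**Lemma 6.** *Let $v\in L$, and let $X$ be a minimum solution of $G\setminus v$ with $|X|\le k$. Then $|X\cap K_{[i-1,i+1]}|\le\kappa_i$.*

*Proof.* We may assume $\kappa_i<k$. Replace $X\cap K_{[i-1,i+1]}$ by all neighbours of $K_{[i-12,i+12]}$ in $M$, together with a smallest $j$-cut over $i-12\le j\le i+11$. This adds at most $\kappa_i$ vertices. A remaining obstruction would meet $K_{[i-1,i+1]}$, contradicting Lemma 2(1) with $[p,q]=[i-10,i+10]$. The lemma follows from the minimality of $X$. □

Suppose that Lemmas 3–5 do not apply. Then either $t\le8$, or every index is within distance 8 of an index $i'$ with $e_{i'}>0$. In the second case, the cuts defining $\omega_{i'}$ are among those defining $\kappa_i$ whenever $|i-i'|\le8$. In both cases, (1) and (2) give
$$t=O(\mu^2)\qquad\text{and}\qquad\sum_{i=1}^t\kappa_i=O(\mu^2).\tag{3}$$

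### 4.3 Finding irrelevant vertices in a block

Call $x\in M$ *heavy* for $K_i$ if one of $K_{i-1},K_i,K_{i+1}$ is a main block of $x$, and *light* otherwise. Let $h_i$ be the number of heavy vertices. Let $d_i$ be the number of edges between the light vertices and $K_{[i-1,i+1]}$. All these edges are stray.

**Lemma 7.** *There is a constant $c\ge1$ with the following property. Suppose that Lemma 3 does not apply and $|K_i|>c(h_i\mu+d_i+\kappa_i+1)$. Then in polynomial time we can find $v\in K_i$ such that $(G,k)$ is equivalent to $(G\setminus v,k)$.*

*Proof.* We drop the index from $h_i,d_i,\kappa_i$. Let $K^\circ$ be the set of vertices of $K_i$ with no light neighbour. Let $A$ be the set of vertices of $K_{i-1}\cup K_{i+1}$ with a light neighbour. Put $z=\kappa+\min\{d,k\}+1$, and let $E_0$ consist of the first $z$ vertices of $K_{i-1}$ and the last $z$ vertices of $K_{i+1}$. Here and below, if fewer vertices exist than we ask for, we take all of them.

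A vertex *splits* an interval $J$ of $K^\circ$ if it has both a neighbour and a non-neighbour in $J$. Let $s(J)$ be the number of vertices of $A$ that split $J$. We mark the following vertices.

- **(M1)** The first and last $\kappa+1$ vertices of $K^\circ$, and of $K^\circ\cap N(x)$ and $K^\circ\setminus N(x)$ for each heavy $x$.
- **(M2)** All vertices of every interval $J$ of $K^\circ$ with $|J|\le2s(J)$.
- **(M3)** All vertices of every interval $J$ of $K^\circ$ with $|J|\le2h+5$ that is split by a vertex of $E_0$.

Adjacency to a vertex of $K_{i-1}\cup K_{i+1}$ changes at most once along $K^\circ$. So (M3) marks at most $4z(2h+5)$ vertices. For (M2), take a minimal subfamily of the intervals with the same union. It covers no vertex three times, so each vertex of $A$ splits at most two of its members. Thus (M2) marks at most $4|A|\le4d$ vertices. Let $R_0$ be the set of unmarked vertices of $K^\circ$.

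For a heavy $x$, let $E_x$ consist of the first and last $\kappa+1$ neighbours and the first and last $\kappa+1$ non-neighbours of $x$ in each of $K_{i-1}$ and $K_{i+1}$. We define two kinds of *cells*.

- For a heavy $x$, each class of $K^\circ$ under agreement on $\{x\}\cup E_x$ is a cell with *owner* $x$.
- For distinct heavy $x,y$, each class of $K^\circ$ under agreement on $\{x,y\}$ is a cell with owners $x$ and $y$.

Cells with different sets of owners count as different. Since $|E_x|\le8(\kappa+1)$, there are at most $h(16\kappa+18)+2h^2$ cells.

We have $|K_i\setminus K^\circ|\le d$, $\;h,\kappa\le\mu$ and $z\le\min\{2\mu,\kappa+d+1\}$. Hence both $|K_i\setminus R_0|$ and the number of cells are $O(h\mu+d+\kappa+1)$. For a suitable $c$, the set $R_0$ is therefore larger than the number of cells.

Take a maximum matching between the cells and the vertices of $R_0$ that they contain, and let $v\in R_0$ be unmatched. Let $R\subseteq R_0$ be the set of vertices reachable from $v$ by alternating paths, including $v$. Since there is no augmenting path, every cell meeting $R$ is matched to a vertex of $R\setminus\{v\}$. We call this vertex its *representative*.

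If $(G,k)$ is a YES instance, then so is $(G\setminus v,k)$. For the converse, let $X$ be a minimum solution of $G\setminus v$, with $|X|\le k$, and put $Y=V(G)\setminus(X\cup\{v\})$. By Lemma 6, $X$ has at most $\kappa$ vertices in $K_{[i-1,i+1]}$. So by (M1), each $u\in R_0\setminus Y$ has nearest vertices $u^-<u<u^+$ in $K^\circ\cap Y$.

*Claim.* For $u\in R_0\setminus Y$, no vertex of $E_0$ splits the interval $J=[u^-,u^+]$ of $K^\circ$.

*Proof.* Remove from $Y$ all heavy vertices and all vertices of $A$ that split $J$. We add the inner vertices of $J$ other than $v$ one at a time, using Lemma 1.

Let $u'$ be the vertex to be added. Both $u^-$ and $u^+$ agree with $u'$ on all light vertices, and for each vertex of $L$ one of them agrees with $u'$ on it. So condition 1 holds. Now consider a bad quadruple $\{u',x,a,b\}$. As $x$ is light, (Q2) shows that it is a claw with centre, say, $a$. Then $a\in A$, so $a$ does not split $J$. Hence one of $u^-,u^+$ agrees with $u'$ on $\{x,a,b\}$, which gives a claw in $G[Y]$. So condition 2 holds too.

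We have put back at least $|J|-3$ vertices of $X$, so the minimality of $X$ gives $|J|-3\le h+s(J)$. As $u$ is not marked by (M2), we have $s(J)<|J|/2$, and therefore $|J|\le2h+5$. As $u$ is not marked by (M3), the claim follows. □

Let $X'$ consist of $X\setminus R$ and one owner of each cell that meets $R$ and has its representative in $X$. Representatives are distinct vertices of $R$, so $|X'|\le|X|$. The set $Y_0=Y\setminus X'$ is good, and $V(G)\setminus X'=Y_0\cup R$. Moreover:

$(*)$ If a cell meets $R$ and all its owners lie in $Y_0$, then its representative lies in $Y_0$.

We add the vertices $u\in R\setminus Y$ to $Y_0$ one at a time, again using Lemma 1.

*Condition 1.* If $T$ consists of two heavy vertices, use $(*)$. Otherwise, by (M1), $K^\circ\cap Y$ has vertices on both sides of $u$ that agree with $u$ on $T\cap M$. One of them also agrees with $u$ on $T\cap L$.

*Condition 2.* Suppose that $\{u,x,a,b\}$ is a bad quadruple in the current set together with $u$. Then $x,a,b\in Y_0$.

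First let $x$ be heavy. Consider the vertices of $Y$ in the block of $a$ that have the same adjacency to $x$ as $a$. The first or the last of them, call it $a'$, also has the same adjacency to $u$ as $a$, and $a'\in E_x$. Define $b'$ in the same way. By (Q1), $a'\ne b'$, so $\{u,x,a',b'\}$ is an obstruction. Take the cell that contains $u$ and is owned by $x$ alone. By $(*)$ its representative lies in $Y$, and it agrees with $u$ on $\{x,a',b'\}$. This gives an obstruction in $G[Y]$, a contradiction.

Now let $x$ be light. By (Q2) and symmetry, the quadruple is a claw with centre $a$, and $a,b\in K_{i-1}$. Let $b'$ be the first non-neighbour of $x$ in $K_{i-1}\cap Y$. Every earlier vertex of $K_{i-1}$ lies in $X$ or is one of the at most $\min\{d,k\}$ neighbours of $x$ there. So $b'\in E_0$. Since $b'\le b$, it is not adjacent to $u$, and by the claim it is not adjacent to $u^-$. Since $a$ is adjacent to $u$, it is adjacent to $u^-$. Thus $\{a,x,b',u^-\}$ is a claw in $G[Y]$, a contradiction.

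Hence $X'$ is a solution of $G$ of size at most $k$. □

### 4.4 Combining the reductions

**Theorem 1.** *PIVD has an almost induced kernel with $O(k^2)$ vertices that does not increase the parameter.*

*Proof.* Compute $M$ by Proposition 2, and answer NO if $|M|>6k$. Otherwise compute a layout. As long as possible, apply the first applicable one of Lemmas 3, 4, 5 and 7. When Lemma 3 applies, delete $x$ and decrease $k$ by one. Answer NO if the parameter becomes negative.

Every step takes polynomial time, deletes a vertex, preserves the layout and does not increase $\mu$. Edges are added only inside $L$, so the kernel is almost induced.

At the end, $\sum_i h_i\le12|M|$ and $\sum_i d_i\le3k|M|$. By Lemma 7 and (3),
$$|L|\le c\sum_{i=1}^t(h_i\mu+d_i+\kappa_i+1)=O(\mu^2).$$
Initially $\mu\le7k+1$, which proves the theorem. □

## 5 Compression to nearly quadratic size

In the kernel, everything except the adjacency between vertices of $M$ and their main blocks can be written with $O(\mu^2\log\mu)$ bits. That adjacency may take on the order of $\mu^3$ bits. We show that a small part of it determines the answer.

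### 5.1 The message

The *message* of an instance with a layout has a fixed part and one transcript for each block. The fixed part lists:

- $k$, the graph $G[M]$, the ordered blocks, and $G[L]$ (by giving $r(y)$ for each $y\in L$);
- the main blocks and the stray edges of each $x\in M$;
- for each main block $K$ of each $x\in M$, the number $|N(x)\cap K|$, the first and last $k+1$ neighbours of $x$ in $K$, and the first and last $k+1$ non-neighbours.

Fix a block $K$. Every vertex $y$ of $G$ has two *rows*, the sets $N[y]\cap K$ and $K\setminus N[y]$. A row remembers its vertex, and $\bar\rho$ denotes the other row of the vertex of $\rho$. Rows of vertices of $M$ are *$M$-rows*. Rows of vertices of $L$, and two extra rows $\emptyset$ and $K$, are *plain*. Every plain row is a prefix or a suffix of $K$.

A vertex $u\in K$ is either *known* in both rows of $x\in M$ or in neither. Initially it is known if $K$ is not a main block of $x$. It is also known if it lies in a prefix or suffix of $K$ that contains at most $k$ neighbours, or at most $k$ non-neighbours, of $x$. The fixed part determines these adjacencies. In particular:

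**(P)** If $\rho$ is a prefix or suffix of $K$, and $\sigma$ is an $M$-row with $|\rho\setminus\sigma|\le k$, then all of $\rho$ is known in $\sigma$.

For $M$-rows $\rho,\sigma$ of distinct vertices, put
$$W(\rho,\sigma)=\{u\in\rho\setminus\sigma: u\text{ is unknown in }\sigma\}.$$
Call $(\rho,\sigma)$ *closed* if this set is empty. Define
$$\Phi=\sum_{(\rho,\sigma)}H_{|W(\rho,\sigma)|},\qquad\text{where } H_m=1+\tfrac12+\dots+\tfrac1m,\quad H_0=0.$$

The transcript of $K$ is produced by the following polynomial-time procedure, with ties broken lexicographically.

1. While some announced pair $(\rho,\sigma)$ has a vertex $u\in\rho$ known in $\rho$ but not in $\sigma$, declare $u$ known in $\sigma$. Necessarily $u\in\sigma$.
2. If some closed pair $(\rho,\sigma)$ is not yet announced, and $K$ is a main block of the vertex of $\sigma$, *announce* the pair in the transcript and go to step 1.
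3. Look for $u$ unknown in an $M$-row $\sigma$ such that declaring it known, and then exhausting steps 1 and 2, would lower $\Phi$ by at least $1/13$. If there is one, *reveal* it: write down $u$, $\sigma$ and whether $u\in\sigma$, declare $u$ known in $\sigma$, and go to step 1. Otherwise stop.

The sets $W(\rho,\sigma)$ only shrink. By induction along the transcript, the message determines which vertices are known in which rows, whether they belong to these rows, and which pairs are closed at the end.

If $K$ is a main block of $p$ vertices, there are at most $4p|M|$ announcements. Initially $\Phi\le4p|M|H_{|K|}$, so at most $52p|M|H_{|K|}$ vertices are revealed. The numbers $p$ sum to at most $4|M|$ over all blocks. So the message of the kernel from Theorem 1 has $O(\mu^2\log^2\mu)$ bits.

### 5.2 What the message determines

Let $X$ be a minimum solution of $G$, assume $|X|\le k$, and put $Y=V(G)\setminus X$. A vertex $u$ is *inverted* in a family of rows ordered by $\prec$ if $u\in\rho\setminus\sigma$ for some $\rho\prec\sigma$ in the family.

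**Lemma 8.** *There is a linearly ordered family $\mathcal S$, consisting of one row of each vertex of $Y$ and the rows $\emptyset$ and $K$, such that*

1. *no vertex of $K\cap Y$ is inverted in $\mathcal S$; and*
2. *for every $A\subseteq Y$, at most $|A|$ vertices of $K\cap X$ are not inverted in the family obtained from $\mathcal S$ by removing the rows of the vertices of $A$.*

*Proof.* Take a map $f$ for $G[Y]$ as in Proposition 1, and an interval $I=(\alpha,\alpha+1)$ containing $f(K\cap Y)$. After a small perturbation, the numbers $\alpha$, $\alpha+1$, $f(y)$ and $f(y)\pm1$ are all distinct.

If $f(y)<\alpha+\frac12$, choose the row $N[y]\cap K$ and give it the threshold $f(y)+1$. Otherwise choose $K\setminus N[y]$, with threshold $f(y)-1$. Give $\emptyset$ and $K$ the thresholds $\alpha$ and $\alpha+1$. Order the rows by threshold.

A vertex $u\in K$ placed at a point of $I$ gets the correct adjacency to $y$ exactly when the following holds: $u$ belongs to the chosen row of $y$ if and only if the point is below its threshold. This proves statement 1.

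Suppose that $u\in K\cap X$ is not inverted once the rows of $A$ are removed. Then the remaining rows that omit $u$, among them $\emptyset$, precede those that contain $u$, among them $K$. So some point of $I$ gives $u$ the correct adjacency to all of $Y\setminus A$. Any two points of $I$ are at distance less than one, so all such vertices can be added to $Y\setminus A$ together. Statement 2 follows from the minimality of $X$. □

**Lemma 9.** *When the procedure stops, $(\rho,\sigma)$ and $(\bar\sigma,\bar\rho)$ are closed for all $M$-rows $\rho\prec\sigma$ of $\mathcal S$.*

*Proof.* Let $S$ be the set of $M$-rows of $\mathcal S$. For distinct $\sigma,\rho\in S$, put
$$W_\sigma(\rho)=\begin{cases}W(\rho,\sigma)&\text{if }\rho\prec\sigma,\\ W(\bar\rho,\bar\sigma)&\text{if }\rho\succ\sigma.\end{cases}$$
Call $\rho$ a *partner* of $\sigma$ if $W_\sigma(\rho)\ne\emptyset$. Let $B_\sigma=\bigcup_\rho W_\sigma(\rho)$. By Lemma 8(1), $B_\sigma\subseteq X$.

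We must show that all $B_\sigma$ are empty. Suppose that $\beta=\max_\sigma|B_\sigma|>0$, and put $\Delta=\beta/13$. The definitions are invariant under complementing all rows and reversing their order, and we use this symmetry below.

*Claim 1.* Every $\sigma\in S$ has fewer than $\Delta$ partners.

*Proof.* Revealing $u\in B_\sigma$ in $\sigma$ would lower $\Phi$ by at least $\sum_{\rho:\,u\in W_\sigma(\rho)}1/|W_\sigma(\rho)|$. This is less than $1/13$, because the procedure has stopped. Summed over all $u\in B_\sigma$, these quantities add up to the number of partners of $\sigma$. □

*Claim 2.* For every $u\in K$, the set $O_u=\{\sigma\in S: u\in B_\sigma\setminus\sigma\}$ has fewer than $4\Delta$ rows.

*Proof.* Let $m=|O_u|>0$. By Claim 1, there are fewer than $m\Delta$ pairs $\sigma\prec\tau$ in $O_u$ in which $\tau$ is a partner of $\sigma$. By averaging, for some $\tau\in O_u$ there are more than $(m-1)/2-\Delta$ rows $\sigma\prec\tau$ in $O_u$ with $(\bar\tau,\bar\sigma)$ closed.

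Revealing $u$ in $\tau$ would make it known in all these rows, by step 1. In each of them, and in $\tau$, the vertex $u$ would leave a set of the form $W_\sigma(\rho)$, which has size at most $\beta$. These sets belong to different pairs, so each row lowers $\Phi$ by at least $1/\beta$. Hence $(m+1)/2-\Delta<\beta/13=\Delta$. □

Now fix $\sigma$ with $|B_\sigma|=\beta$, and let $u\in B_\sigma$. Call $\tau\in\mathcal S$ *wrong* for $u$ if either $\tau\prec\sigma$ and $u\in\tau$, or $\tau\succ\sigma$ and $u\notin\tau$. Once its wrong rows are removed, $u$ is not inverted.

No plain row is wrong for $u$. Indeed, if $\tau\prec\sigma$ is plain, then $|\tau\setminus\sigma|\le|X|\le k$, so by (P) all of $\tau$ is known in $\sigma$. The case $\tau\succ\sigma$ is symmetric.

*Claim 3.* Every wrong row is a partner of $\sigma$ or lies fewer than $6\Delta$ positions from $\sigma$ in $S$.

*Proof.* By symmetry assume $u\notin\sigma$. Since $u\in B_\sigma$, we have $u\in\rho_0$ for some $\rho_0\prec\sigma$ in $S$. Wrong rows before $\sigma$ are partners of $\sigma$ by definition.

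Let $\tau\succ\sigma$ be wrong and not a partner of $\sigma$. Then $u$ is unknown in $\tau$, since otherwise step 1 would have made it known in $\sigma$. Thus $u\in W_\tau(\rho_0)$, and $\tau\in O_u$.

Consider the rows of $S$ after $\sigma$, up to and including $\tau$. Those containing $u$ are partners of $\tau$. Those omitting $u$ are partners of $\sigma$ or, as just shown, belong to $O_u$. By Claims 1 and 2, there are fewer than $\Delta+\Delta+4\Delta$ of them in total. □

So fewer than $\Delta+12\Delta=\beta$ rows are wrong for some $u\in B_\sigma$, and all of them are $M$-rows. After their removal, none of the $\beta$ vertices of $B_\sigma$ is inverted. This contradicts Lemma 8(2). □

**Lemma 10.** *If $(G,k)$ and $(G',k)$ have the same message and $(G,k)$ is a YES instance, then so is $(G',k)$.*

*Proof.* Take $X$ and $Y$ as above. We show that $G[Y]$ and $G'[Y]$ are isomorphic. Fix a block $K$ and its family $\mathcal S$. Write $\rho'$ for the row of $G'$ corresponding to a row $\rho$ of $G$. We first check that
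$$\rho\setminus\sigma=\rho'\setminus\sigma'\qquad\text{for all }\rho\prec\sigma\text{ in }\mathcal S.\tag{4}$$

If both rows are plain, this is trivial. If exactly one is plain, it follows from (P), applied to $(\rho,\sigma)$ or to $(\bar\sigma,\bar\rho)$. If both are $M$-rows, then these two pairs are closed in both graphs, by Lemma 9 and the equality of the messages. So every vertex on either side of (4) is known in both rows, and therefore lies on both sides.

Let $u\in K\cap X$. By Lemma 8(2) with $A=\emptyset$, we have $u\in\rho\setminus\tau$ for some $\rho\prec\tau$. By (4), also $u\in\rho'\setminus\tau'$. Every $\sigma\in\mathcal S$ satisfies $\sigma\succ\rho$ or $\sigma\prec\tau$. In either case (4) shows that $u\in\sigma$ if and only if $u\in\sigma'$.

The message also gives $|\sigma|=|\sigma'|$, and hence $|\sigma\cap Y|=|\sigma'\cap Y|$. By Lemma 8(1) and (4), the sets $\sigma\cap Y$ increase along $\mathcal S$, and so do the sets $\sigma'\cap Y$. Therefore one permutation $\pi_K$ of $K\cap Y$ maps $\sigma\cap Y$ onto $\sigma'\cap Y$ for all $\sigma\in\mathcal S$.

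Plain rows are the same in both graphs, so $\pi_K$ maps each vertex to a twin in $G[L\cap Y]=G'[L\cap Y]$. The permutations $\pi_K$ of all blocks, together with the identity on $M\cap Y$, form the required isomorphism. □

**Theorem 2.** *PIVD has a compression, into a language in NP, with $O(k^2\log^2k)$ bits.*

*Proof.* Let $\Lambda$ be the set of messages of YES instances with layouts. It is in NP: guess the graph and a solution, and recompute the message. Apply Theorem 1 and output the message of the kernel, or a fixed string with the right answer if the instance was decided. By Lemma 10, the message is in $\Lambda$ exactly when the kernel is a YES instance. Its length was bounded in Section 5.1. □

## 6 Lower bounds

The composition below arranges instances in a square table, in the manner of Dell and Marx [6]. Sheng and Xiao [15] derived a lower bound for deletion-only kernels from a bound on bit size for $d$-Hitting Set, and we make a similar deduction.

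**Proposition 4 (Complementary Witness Lemma [7]).** *Let $\Pi$ be a language and let $\tau$ be a polynomially bounded function. Suppose that a polynomial-time algorithm maps any $\tau(s)$ strings of length at most $s$ to $O(\tau(s)\log\tau(s))$ bits, and that these bits determine whether one of the strings is in $\Pi$. Then $\Pi\in\mathrm{coNP/poly}$.*

**Theorem 3.** *Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, PIVD has no compression with $O(k^{2-\varepsilon})$ bits and no almost induced kernel with $O(k^{2-\varepsilon})$ vertices.*

*Proof.* Let $g=s^{\lceil5/\varepsilon\rceil}$. Take $g^2$ instances $H_{ij}$ of 3-Colouring, $i,j\in[g]$, padded to have vertex set $[s]$. Put $k=2s^2(3g-1)$. We construct a graph $G$ as follows.

For $p,q\in[s]$, $i,j\in[g]$ and $c,d\in[3]$, create *selectors* $a_{pq}^{ic}$ and $b_{pq}^{jd}$.

- Join $a_{pq}^{ic}$ to $a_{p'q'}^{i'c'}$ if $i\ne i'$, or if $p=p'$ and $c\ne c'$.
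- Join $b_{pq}^{jd}$ to $b_{p'q'}^{j'd'}$ if $j\ne j'$, or if $q=q'$ and $d\ne d'$.

Call a pair $\{a_{pq}^{ic},b_{pq}^{jd}\}$ *forbidden* if $p=q$ and $c\ne d$, or if $pq\in E(H_{ij})$ and $c=d$.

A *bundle* is a clique of $k+1$ twins. Give each selector a pendant bundle, whose only outside neighbour is that selector. For each $(p,q)$, add a clique $C_{pq}$ made of the following bundles:

- one adjacent to no selector;
- for each selector with subscript $pq$, one adjacent to no other selector;
- for each forbidden pair with subscript $pq$, one adjacent to exactly these two selectors.

Suppose that $\chi$ is a proper 3-colouring of $H_{ij}$. Keep the selectors $a=a_{pq}^{i\chi(p)}$ and $b=b_{pq}^{j\chi(q)}$ for all $(p,q)$, and delete the other $k$ selectors. The kept selectors are pairwise nonadjacent and form no forbidden pair. The component of $C_{pq}$ has this proper interval ordering: the pendant bundle of $a$, then $a$, its neighbours in $C_{pq}$, the vertices of $C_{pq}$ adjacent to neither selector, the neighbours of $b$ in $C_{pq}$, then $b$ and its pendant bundle. All other components are cliques.

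Conversely, a solution of size at most $k$ leaves a vertex in every bundle. It cannot leave two adjacent selectors, because either one would be the centre of a claw with the other selector and its own two private bundles. The selectors fall into $2s^2$ cliques of size $3g$, so exactly one survives in each. The survivors thus share one index $i$ and one index $j$, and they assign a colour $c_p$ to each $p$ and a colour $d_q$ to each $q$. A surviving forbidden pair would give a claw centred in its bundle, with the third leaf in the bundle adjacent to no selector. Hence $c_p=d_p$ for all $p$, and this is a proper colouring of $H_{ij}$.

So $(G,k)$ is a YES instance exactly when some $H_{ij}$ is 3-colourable. Since $k^{2-\varepsilon}\log s=O(g^2)$, Proposition 4 rules out the compression.

For the second statement, let $U$ be the graph obtained when all pairs $\{a_{pq}^{ic},b_{pq}^{jd}\}$ are forbidden. It depends only on $s$ and $\varepsilon$, has $s^{O(1)}$ vertices, and contains $G$ as an induced subgraph. An almost induced kernel with $N$ vertices can therefore be described by $O(N\log s)$ bits. We list its vertices by their names in $U$, give the added proper interval graph by its ordering and the map $r$, and give the new parameter, capped at $N$. For $N=O(k^{2-\varepsilon})$ this takes $O(g^2)$ bits, and Proposition 4 applies again. □

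## 7 Conclusion and discussions

Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, the best exponent is exactly 2, both for the bit size of a compression of PIVD and for the number of vertices of an almost induced kernel. Two questions remain open.

First, we have neither found nor excluded an unrestricted kernel with $O(k^{2-\varepsilon})$, or even $O(k)$, vertices. By Theorem 3, such a kernel would have to re-encode its input, as was recently done for $d$-Hitting Set [15].

Second, the output of Theorem 2 is not itself an instance of PIVD. Is there a kernel with $k^2\log^{O(1)}k$ edges, and can the logarithmic factors in Theorem 2 be removed?
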